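\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Db}{D^{b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\rk}{rk}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
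\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Tilting mutation for piecewise hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the transitivity of tilting mutation. Let $\Lambda$ be a connected piecewise hereditary algebra over an algebraically closed field. We prove that, up to a shift, any two tilting complexes over $\Lambda$ are related by irreducible mutations which pass through tilting complexes only. The shift is unnecessary unless $\Lambda$ is derived equivalent to a generalized Kronecker quiver or to a Euclidean quiver of type $\widetilde{A}_{p,1}$. It follows that derived equivalent piecewise hereditary algebras are related by a sequence of Brenner--Butler tilts.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field $k$. By Rickard's theorem \cite{Rickard89}, the algebras derived equivalent to $\Lambda$ are the endomorphism algebras of the tilting complexes over $\Lambda$. The simplest way to obtain a new tilting complex from a given one is \emph{irreducible mutation}: one replaces a single indecomposable summand by the cone (or the cocone) of its approximation by the other summands.

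The result of this operation is always a silting complex \cite{AiharaIyama12}, but it can have self-extensions in negative degrees, and then it does not give a derived equivalence. We will only allow mutations whose result is again a tilting complex. These are the edges of the \emph{tilting graph} of $\Db \fmod \Lambda$. Following \cite{Aihara13}, we say that $\Lambda$ is \emph{tilting-connected} if this graph is connected. Representation-finite symmetric algebras have this property \cite{Aihara13}, while there are symmetric algebras which do not \cite{Dugas21}.

We will consider \emph{piecewise hereditary} algebras, thus algebras which are derived equivalent to a hereditary abelian category $\HH$. Three connectedness results are known in this setting.
\begin{itemize}
\item Aihara and Iyama \cite{AiharaIyama12} showed that mutation is transitive on the \emph{silting} complexes over a hereditary or a canonical algebra. The intermediate complexes need not be tilting.
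\item Happel, Rickard, and Schofield \cite{HappelRickardSchofield88} showed that an algebra which is derived equivalent to a hereditary algebra can be reached from it by a sequence of tilting modules; see also \cite{AlvaresLeMeurMarcos17}. Here every step is a derived equivalence, but it may replace many summands at once. For Dynkin type, it is classical that APR-tilts suffice (see \cite[Chapter IV]{Happel88}).
\item If $\HH$ has no nonzero projective objects, then the tilting objects which lie \emph{in $\HH$} are connected by mutations. The general statement is due to Fu and Geng \cite{FuGeng21}, after \cite{HappelUnger05, BMRRT06, BarotKussinLenzing10}. It does not cover complexes with summands in several degrees.
\end{itemize}
More recently, Pavon \cite{Pavon25} studied the transitivity of irreducible mutation on two-term tilting complexes. These results leave the following question, to which we know of no earlier answer.

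\begin{question}\label{question}
Which piecewise hereditary algebras are tilting-connected? More generally, what are the connected components of the tilting graph?
\end{question}

One cannot simply divide the steps of \cite{HappelRickardSchofield88} into irreducible ones. Indeed, suppose that two summands $X,Y$ are to be replaced and that they form a Kronecker pair $X \rightrightarrows Y$. Starting at $X$ can lead to an infinite sequence of mutations, and starting at $Y$ can give a complex which is not tilting (see Example \ref{example:Trapped}). Our main result shows that this is an actual obstruction for two families of algebras only, and that even there it only affects the shift.

We write $K_m$ for the quiver with two vertices and $m$ parallel arrows, and $\widetilde{A}_{p,1}$ for the quiver consisting of a path of length $p$ and an arrow parallel to it.

\begin{theorem}\label{theorem:Main}
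Let $\Lambda$ be a connected piecewise hereditary algebra over an algebraically closed field.
\begin{enumerate}
\item For any two basic tilting complexes $T$ and $T'$, there is an $i \in \bZ$ such that $T$ and $T'[i]$ lie in the same component of the tilting graph.
\item The algebra $\Lambda$ is tilting-connected if and only if it is not derived equivalent to the path algebra of $K_m$ with $m \geq 2$ or of $\widetilde{A}_{p,1}$ with $p \geq 2$.
\item In these two exceptional cases, the shift defines a simply transitive action of $\bZ$ on the set of components.
\end{enumerate}
\end{theorem}

In particular, all wild hereditary algebras with at least three simple modules, and all canonical algebras with at least two nontrivial weights, are tilting-connected. As a consequence, the tilting modules in the theorem of Happel, Rickard, and Schofield can be taken to have a single nonprojective indecomposable summand, and this holds in canonical type as well (Corollary \ref{corollary:BB}).

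The theorem is proved in \S\ref{section:Proof}. The main work is done in \S\ref{section:Bipartite} and \S\ref{section:NullRoot}.

\subsection*{Sketch of proof of Theorem \ref{theorem:Main}}

Every indecomposable summand of a tilting complex $T$ lies in some $\HH[i]$; we call $i$ its degree. As in \cite{HappelRickardSchofield88, AlvaresLeMeurMarcos17}, the aim is to bring all summands into the same degree. After that, we can apply \cite{FuGeng21}.

We try to raise a summand of lowest degree by left mutations, and we call $T$ \emph{trapped} if this cannot be done. In \S\ref{section:Bipartite}, we show that a trapped complex can be mutated into a very restricted form $K \oplus Y$. Here $\End K$ is the path algebra of a bipartite quiver, and further mutations move $K$ along a preprojective component while $Y$ stays fixed.

The module $\Hom(K,Y)$ then has the following property: each of its Auslander--Reiten translates is annihilated by an arrow. In \S\ref{section:NullRoot}, we combine this with Kac's theorem to see that, if $Y \neq 0$, the quiver is Euclidean and its null root is orthogonal to $Y$.

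Dually, one can try to lower a summand of highest degree. If this were obstructed too, we would find two null roots which cannot occur together in a piecewise hereditary algebra (\S\ref{section:SingleDegree}). This gives the first part of the theorem. It then remains to decide when $T$ is connected to $T[1]$.

\section{Preliminaries and notation}

The field $k$ is algebraically closed, and all categories are $k$-linear. We fix a connected piecewise hereditary algebra $\Lambda$ and a hereditary abelian category $\HH$, and we identify
$$\DD = \Db \fmod \Lambda = \Db \HH.$$

Unless stated otherwise, a \emph{summand} is an indecomposable direct summand. If $X$ is a direct summand of a basic object $T$, then $T/X$ denotes its complement. For $V \in \HH$, we write $\Fac V$ for the class of quotients of objects in $\add V$.

\subsection{Piecewise hereditary algebras}\label{subsection:Types}

By \cite{Happel01, HappelReiten98}, the category $\DD$ is equivalent to $\Db \fmod kQ$ for a connected acyclic quiver $Q$, or to $\Db \coh \bX$ for a weighted projective line $\bX$. Euclidean quivers are derived equivalent to weighted projective lines. In particular, $K_2$ corresponds to the ordinary projective line, and $\widetilde{A}_{p,1}$ to the line with a single weight $p$. We refer to \cite{GeigleLenzing87, Lenzing07} for these facts and for the basic properties of $\coh \bX$.

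There are thus three cases, and in \S\ref{section:Proof} we will make the following choice of $\HH$.
\begin{enumerate}
\item[(D)] The quiver $Q$ is Dynkin, and $\HH = \fmod kQ$.
\item[(W)] The quiver $Q$ is wild. Write $\mathcal{P}, \mathcal{R}, \mathcal{I}$ for the preprojective, regular, and preinjective modules. We take $\HH = \add(\mathcal{I}[-1] \cup \mathcal{P} \cup \mathcal{R})$.
\item[(C)] We have $\HH = \coh \bX$.
\end{enumerate}
In case (W), we will also use $\HH' = \add(\mathcal{R} \cup \mathcal{I} \cup \mathcal{P}[1])$. Both $\HH$ and $\HH'$ are tilts of $\fmod kQ$ at split torsion pairs \cite{HappelReitenSmalo96}. They are connected hereditary abelian categories without nonzero projectives, and their derived category is $\DD$.

The results before \S\ref{section:Proof} hold for any choice of $\HH$. We may therefore apply them to the opposite category as well.

\subsection{Tilting objects}

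An object $T \in \DD$ with $\thick T = \DD$ is \emph{silting} if $\Hom(T,T[i]) = 0$ for $i > 0$, and \emph{tilting} if this holds for all $i \neq 0$. Tilting objects will always be basic. The algebra $\End T$ of a tilting object is connected, and the classes of the summands of $T$ form a basis of $K_0(\DD)$.

Each indecomposable $X \in \DD$ lies in $\HH[i]$ for a unique $i$, which we call the \emph{degree} of $X$. The target of a nonzero morphism between indecomposables has degree $i$ or $i+1$ if its source has degree $i$. We will use the following result of Happel and Ringel (\cite[\S 4]{HappelRingel82}, see also \cite{Lenzing07}).

\begin{lemma}\label{lemma:HappelRingel}
Let $T$ be a tilting object. A nonzero morphism between summands of $T$ which lie in $\HH$ is a monomorphism or an epimorphism. Every summand has endomorphism ring $k$, and there is no oriented cycle of nonzero nonisomorphisms between summands of $T$.
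\end{lemma}

A summand $X$ of $T$ is a \emph{source} if $\Hom(T/X,X) = 0$.

\subsection{Mutation}

Let $X$ be a summand of a tilting object $T$. We complete a minimal left $\add(T/X)$-approximation $f$ of $X$ to a triangle
\begin{equation}\label{equation:Exchange}
X \stackrel{f}{\longrightarrow} M \stackrel{\pi}{\longrightarrow} X' \longrightarrow X[1].
\end{equation}
By \cite[\S 2]{AiharaIyama12}, the object $X'$ is indecomposable and the \emph{left mutation} $\mu_X T = T/X \oplus X'$ is a basic silting object. Right mutation is defined dually and is inverse to left mutation.

The vertices of the \emph{tilting graph} are the isomorphism classes of tilting objects. There is an edge between $T$ and $\mu_X T$ whenever both are tilting. We write $T \sim T'$ if $T$ and $T'$ lie in the same component. Note that the shift acts on this graph.

\begin{definition}
A summand $X$ of $T$ is \emph{movable} if the following holds: for every summand $Y$ of $T/X$ and every nonzero $g \colon Y \to X$, there is an $h \colon X \to T/X$ with $hg \neq 0$.
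\end{definition}

The next lemma is a case of \cite[Theorem 2.32]{AiharaIyama12}. We include the short proof.

\begin{lemma}\label{lemma:Movable}
The object $\mu_X T$ is tilting if and only if $X$ is movable.
\end{lemma}

\begin{proof}
Write $\overline{T} = T/X$ and let $i < 0$. The triangle \eqref{equation:Exchange} gives $\Hom(X', \overline{T}[i]) = 0$ and $\Hom(X,X'[i-1]) = 0$. It also gives $\Hom(\overline{T},X'[i]) = 0$ for $i < -1$, and it identifies $\Hom(\overline{T},X'[-1])$ with the kernel of $\Hom(\overline{T},f)$. This kernel vanishes exactly when $X$ is movable. In that case $\Hom(M,X'[i]) = 0$, and hence $\Hom(X',X'[i]) = 0$ as well.
\end{proof}

\begin{lemma}\label{lemma:Degrees}
In \eqref{equation:Exchange}, let $i$ be the degree of $X$ and $i'$ the degree of $X'$.
\begin{enumerate}
\item The map $\pi$ is nonzero on every summand of $M$.
\item We have $i' \in \{i,i+1\}$, and the summands of $M$ have degree between $i$ and $i'$.
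\end{enumerate}
In particular, if $i = i' = 0$, then \eqref{equation:Exchange} is a short exact sequence in $\HH$.
\end{lemma}

\begin{proof}
A summand of $M$ on which $\pi$ vanishes would be a summand of $X$, which is impossible. For the second statement, note that $X' \to X[1]$ is nonzero, and that by minimality $f$ has a nonzero component in each summand of $M$.
\end{proof}

We will rely on the following theorem. The Dynkin case can be found in \cite{HappelUnger05}, and the other case is \cite[Theorem 1.1]{FuGeng21}.

\begin{theorem}\label{theorem:FuGeng}
Assume that $\HH$ is the module category of a Dynkin quiver, or that $\HH$ has no nonzero projective objects. If $T$ and $T'$ are tilting objects which lie in $\HH$, then $T \sim T'$.
\end{theorem}

\subsection{The Euler form}

We write $\langle -,- \rangle$ for the Euler form on $K_0(\DD)$, and we use the same symbol for an object and its class. This form is nondegenerate. A class $\delta$ will be called a \emph{null root} if it is the class of an indecomposable object and
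$$\langle \delta,y \rangle + \langle y,\delta \rangle = 0 \qquad \text{for all } y \in K_0(\DD).$$

For a weighted projective line, the Riemann--Roch formula \cite{GeigleLenzing87} reads
$$\sum_{j=0}^{\bar{p}-1} \langle \tau^j x, y \rangle = \gamma \rk x \rk y + \rk x \deg y - \deg x \rk y.$$
Here $\tau$ is the Auslander--Reiten translation, $\bar{p}$ is the least common multiple of the weights, $\gamma$ is a constant, and $\deg$ is the usual degree function on $K_0(\coh \bX)$. A null root $\delta$ satisfies $\tau \delta = \delta$ by Serre duality. Taking $x=y=\delta$ shows that $\gamma \rk \delta = 0$. Hence
\begin{equation}\label{equation:RiemannRoch}
\bar{p}\, \langle \delta, y \rangle = \rk \delta \deg y - \deg \delta \rk y.
\end{equation}

\begin{lemma}\label{lemma:NullRoots}
If $\delta$ and $\delta'$ are null roots with $\langle \delta, \delta' \rangle = 0$, then the linear forms $\langle \delta,- \rangle$ and $\langle \delta',- \rangle$ have the same kernel.
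\end{lemma}

\begin{proof}
Suppose that $\DD = \Db \fmod kQ$. Up to sign, $\delta$ is a nonzero vector with nonnegative entries in the radical of the Tits form. This forces $Q$ to be Euclidean. We may thus assume that $\DD = \Db \coh \bX$.

The pairs $(\rk \delta, \deg \delta)$ and $(\rk \delta', \deg \delta')$ are nonzero, since up to sign they belong to nonzero sheaves. By \eqref{equation:RiemannRoch}, they are proportional. Applying \eqref{equation:RiemannRoch} again gives the result.
\end{proof}

\section{Green and red summands}

In this section, $T$ is a tilting object whose summands have degree at least $0$. We write $U \in \HH$ for the sum of the summands of degree $0$, and we assume that $U \neq 0$. Note that $\Hom(T/U,U) = 0$. We will divide the summands of $U$ into two classes, with names borrowed from \cite{Keller11}.

\begin{definition}
A summand $X$ of $U$ is \emph{green} if it is a subobject of an object in $\add(U/X)$. Otherwise it is \emph{red}.
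\end{definition}

\begin{lemma}\label{lemma:Colours}
Let $X$ be a summand of $U$.
\begin{enumerate}
\item\label{item:Green} If $X$ is green, then $X$ is movable.
\item\label{item:Red} If $X$ is red, then the new summand $X'$ of $\mu_X T$ has degree $1$.
\item\label{item:Fac} If $X \in \Fac(U/X)$, then $X$ is red.
\item\label{item:Epi} If $X$ is red, then every nonzero map from $X$ to a summand $Z$ of $U/X$ is an epimorphism, and $Z$ is red if there is such a map.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because a nonzero map in $\HH$ stays nonzero after composition with a monomorphism. The second follows from Lemma \ref{lemma:Degrees}.

For (\ref{item:Fac}), suppose that $X$ is green. A left $\add(U/X)$-approximation of $X$ then gives an exact sequence $0 \to X \to N \to C \to 0$. The approximation property and $\Ext^1(U,U) = 0$ imply that $\Ext^1(C,U/X) = 0$. Since $\Ext^1(C,-)$ is right exact and $X \in \Fac(U/X)$, we find $\Ext^1(C,X) = 0$. So $X$ is a summand of $N$, a contradiction.

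Finally, (\ref{item:Epi}) follows from Lemma \ref{lemma:HappelRingel} and (\ref{item:Fac}).
\end{proof}

\begin{definition}
A left mutation of $T$ at a movable summand of degree $0$ is \emph{flat} if the new summand has degree $0$, and \emph{raising} otherwise. We say that $T$ is \emph{trapped} if no object obtained from $T$ by a (possibly empty) sequence of flat mutations admits a raising mutation.
\end{definition}

Flat mutations do not change $T/U$, and they take trapped objects to trapped objects. We record what Lemmas \ref{lemma:Degrees} and \ref{lemma:Colours} say for a trapped object.

\begin{corollary}\label{corollary:Trapped}
Let $T$ be trapped.
\begin{enumerate}
\item The mutation at a green summand $X$ is flat. It is given by a short exact sequence $0 \to X \to M \to X' \to 0$ with $M \in \add(U/X)$.
\item No red summand is movable. In particular, every source of degree $0$ is green.
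\end{enumerate}
\end{corollary}

\section{Reduction to a bipartite quiver}\label{section:Bipartite}

We keep the notation of the previous section. Our goal is Proposition \ref{proposition:Rotation}, which describes an infinite sequence of flat mutations of a trapped object. The first step is to mutate every green summand once. For tilting modules, this is the pop-stack operator on torsion classes (see \cite{BarnardDefantHanson23}).

\begin{definition}
A trapped object is \emph{layered} if all of its green summands are sources.
\end{definition}

\begin{proposition}\label{proposition:Layered}
Every trapped object can be transformed into a layered object by flat mutations.
\end{proposition}

\begin{proof}
Let $V$ be the sum of the red summands. By Lemma \ref{lemma:HappelRingel}, we can number the green summands $A_1, \ldots, A_r$ so that $\Hom(A_j,A_i) = 0$ for $i < j$. Then $A_i$ embeds in an object of $\add(A_{i+1} \oplus \cdots \oplus A_r \oplus V)$. By descending induction, each $A_i$ embeds in an object of $\add V$.

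We mutate at $A_r, A_{r-1}, \ldots, A_1$, in this order. Since $V$ is never changed, each $A_j$ is still green when its turn comes, so all these mutations are flat. The new summand $A'_j$ is a quotient of an object in $\add(A'_{j+1} \oplus \cdots \oplus A'_r \oplus V)$. Again by descending induction, $A'_j \in \Fac V$.

Let $T'$ be the resulting object and let $G$ be a green summand of $T'$. By Lemma \ref{lemma:Colours}(\ref{item:Fac}), the $A'_j$ are red in $T'$, so $G$ is a summand of $V$. There is no nonzero map to $G$ from a red summand of $T'$, by Lemma \ref{lemma:Colours}(\ref{item:Epi}). A nonzero map to $G$ from another summand of $V$ would be an epimorphism, as that summand is red in $T$; this would make $G$ red in $T'$. Hence $G$ is a source.
\end{proof}

Now let $T$ be layered. We write
$$U = A \oplus B \oplus Z,$$
where $A = A_1 \oplus \cdots \oplus A_r$ is the sum of the green summands, $Z$ is the sum of the red summands which receive a nonzero map from another red summand, and $B$ is the sum of the remaining red summands.

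By Corollary \ref{corollary:Trapped}, the $A_i$ are exactly the sources of degree $0$, so $A \neq 0$. A summand of $B$ is not a source, and the only other summands of $T$ which map to it are among the $A_i$. For each $i$, we have the exchange sequence
\begin{equation}\label{equation:Sequence}
0 \longrightarrow A_i \stackrel{f_i}{\longrightarrow} M_i \stackrel{\pi_i}{\longrightarrow} A'_i \longrightarrow 0.
\end{equation}

\begin{lemma}\label{lemma:Approximation}
We have $M_i \in \add B$. Thus $M_i \cong \bigoplus_X \Hom(A_i,X)^* \otimes X$, where $X$ runs through the summands of $B$, and $f_i$ is the coevaluation map.
\end{lemma}

\begin{proof}
We know that $M_i \in \add(B \oplus Z)$. Suppose that $Z_0$ is a common summand of $M_i$ and $Z$. By Lemma \ref{lemma:Colours}(\ref{item:Epi}), the object $Z_0$ is a quotient of another red summand of $T$. That summand also occurs in $T' = \mu_{A_i} T$, so $Z_0$ is red in $T'$. We will show that $Z_0$ is movable in $T'$, which contradicts Corollary \ref{corollary:Trapped}.

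Choose a split embedding $\iota \colon Z_0 \to M_i$. The map $h = \pi_i \iota \colon Z_0 \to A'_i$ is nonzero by Lemma \ref{lemma:Degrees}. Let $g \colon Y \to Z_0$ be nonzero, where $Y$ is a summand of $T'/Z_0$. Then $Y$ has degree $0$, and $Y \not\cong A'_i$ since there are no oriented cycles.

If $Y$ is a red summand of $T$, then $g$ is an epimorphism and $hg \neq 0$. Otherwise $Y = A_j$ for some $j \neq i$. If $hg$ were zero, then the nonzero map $\iota g$ would factor through $A_i$, whereas $\Hom(A_j,A_i) = 0$. So $hg \neq 0$ in both cases.

This proves that $M_i \in \add B$. The description of $M_i$ follows, as the summands of $B$ are pairwise Hom-orthogonal and have endomorphism ring $k$.
\end{proof}

Write $A' = A'_1 \oplus \cdots \oplus A'_r$ and $Y = T/(A \oplus B)$. Thus $Y$ is the sum of $Z$ and the summands of positive degree.

\begin{lemma}\label{lemma:Step}
The object $T^+ = B \oplus A' \oplus Y$ is obtained from $T$ by flat mutations. It is layered, and its triple $(A,B,Z)$ is $(B,A',Z)$. Moreover, $\dim \Hom(X,A'_i) = \dim \Hom(A_i,X)$ for every summand $X$ of $B$.
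\end{lemma}

\begin{proof}
Since $\Ext^1(A_j,A_i) = 0$, every map $A_j \to A'_i$ factors through $M_i \in \add B$. So $f_j$ remains a minimal approximation when other summands of $A$ have been mutated. We can thus mutate at $A_1, \ldots, A_r$ in turn, and we obtain $T^+$.

Next, we compute some Hom-spaces from \eqref{equation:Sequence}. Let $X$ be a summand of $B$.
\begin{itemize}
\item The map $\Hom(M_i,X) \to \Hom(A_i,X)$ is bijective by Lemma \ref{lemma:Approximation}, so $\Hom(A'_i,X) = 0$.
\item We have $\Hom(X,A'_i) \cong \Hom(X,M_i)$, which gives the last statement of the lemma.
\item We have $\Hom(Y,A'_i) = 0$, because $\Hom(Y,M_i) = 0 = \Hom(Y,A_i[1])$.
\item For $j \neq i$, we have $\Ext^1(A'_j,A_i) = 0$, because $\Hom(A_j,A_i) = 0 = \Ext^1(M_j,A_i)$. Together with $\Hom(A'_j,M_i) = 0$, this gives $\Hom(A'_j,A'_i) = 0$.
\end{itemize}
It follows that the summands of $B$ are sources of $T^+$, and hence green. The summands of $A'$ and $Z$ lie in $\Fac$ of the other summands, so they are red. Therefore $T^+$ is layered, and the $A'_i$ receive no nonzero maps from other red summands.

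It remains to show that each summand $Z_0$ of $Z$ receives a nonzero map from another red summand of $T^+$. This is clear if it receives one from another summand of $Z$. Otherwise, there is a nonzero map $h \colon X \to Z_0$ with $X$ a summand of $B$. As $X$ is not movable in $T$, there is an $i$ and a nonzero $g \colon A_i \to X$ with $hg = 0$. By Lemma \ref{lemma:Approximation}, we can write $M_i = X \oplus M'$ in such a way that the first component of $f_i$ is $g$. The map $(h,0) \colon M_i \to Z_0$ then vanishes on $A_i$, and it induces a nonzero map $A'_i \to Z_0$.
\end{proof}

The algebra $\End(A \oplus B)$ is the path algebra of a bipartite quiver without isolated vertices. Choose a connected component, with underlying graph $\Gamma$. Let $K_0$ and $K_1$ be the corresponding direct summands of $A$ and $B$, and put
$$K = K_0 \oplus K_1, \qquad H = \End K.$$
The functor $\RHom(K,-) \colon \DD \to \Db \fmod H$ restricts to an equivalence on $\thick K$ \cite{Keller94}. Using this equivalence, we view it as the right adjoint of the embedding $\thick K \to \DD$. We write $\tau_K$ for the Auslander--Reiten translation of $\thick K$, and we put $K_{n+2} = \tau_K^{-1} K_n$ for $n \geq 0$.

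\begin{proposition}\label{proposition:Rotation}
With the above notation, we have $\Hom(T/K,K) = 0$, and the following hold for every $n \geq 0$.
\begin{enumerate}
\item\label{item:Rotation1} The object $K_n$ lies in $\HH$, and $\Hom(K_n,(T/K)[i]) = 0$ for $i \neq 0$.
\item\label{item:Rotation2} The algebra $\End(K_n \oplus K_{n+1})$ is the path algebra of a bipartite orientation of $\Gamma$.
\item\label{item:Rotation3} For every summand $X$ of $K_{n+1}$, there is a summand $X_0$ of $K_n$ and a nonzero map $g \colon X_0 \to X$ such that $\Hom(g,T/K) = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim follows from the definition of $A$ and $B$. The other components of $A \oplus B$ are orthogonal to $\thick K$ on both sides and in all degrees. So we may replace $T/K$ by $Y$ in (\ref{item:Rotation1}) and (\ref{item:Rotation3}).

By Lemma \ref{lemma:Approximation}, the sequences \eqref{equation:Sequence} for the summands of $K_0$ are the Auslander--Reiten triangles starting in the simple projective $H$-modules. Thus Lemma \ref{lemma:Step} replaces $K_0$ by $K_2$, preserves the graph $\Gamma$, and leaves $Y$ unchanged.

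Applying that lemma $n$ times, we obtain a layered object which contains $Y$, in which the summands of $K_n$ are green and those of $K_{n+1}$ belong to the part $B$. This gives (\ref{item:Rotation1}) and (\ref{item:Rotation2}). Statement (\ref{item:Rotation3}) holds because the summands of $K_{n+1}$ are not movable in that object.
\end{proof}

\section{Trapped objects and null roots}\label{section:NullRoot}

In this section, we show that the situation of Proposition \ref{proposition:Rotation} produces a null root. We start with a standard estimate for the growth of the Coxeter transformation.

\begin{lemma}\label{lemma:Growth}
Let $\Gamma$ be a connected bipartite graph which is not Dynkin, with sides $\Gamma_0, \Gamma_1$ and adjacency matrix $\mathsf{A}$. Let $v_0,v_1,\ldots$ be vectors with entries in $\bN$ such that, for all $n$, the vector $v_n$ is supported on $\Gamma_{n \bmod 2}$, and
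$$v_{n+2} = \mathsf{A} v_{n+1} - v_n, \qquad v_n + v_{n+1} \neq 0.$$
Then either every coordinate of $v_n + v_{n+1}$ tends to infinity, or $\Gamma$ is Euclidean and the sequence $(v_n)$ is bounded.
\end{lemma}

\begin{proof}
The largest eigenvalue $\rho$ of $\mathsf{A}$ satisfies $\rho \geq 2$, with equality exactly when $\Gamma$ is Euclidean. By the Perron--Frobenius theorem, $\rho$ and $-\rho$ are simple eigenvalues and all others lie in $(-\rho,\rho)$. The eigenvectors for $\pm \rho$ are $u_0 \pm u_1$, where $u_i$ is a unit vector which is strictly positive on $\Gamma_i$ and zero on the other side.

Write $v_n = s_n u_{n \bmod 2} + w_n$ with $w_n$ orthogonal to $u_0$ and $u_1$. Then
$$s_{n+2} = \rho s_{n+1} - s_n, \qquad w_{n+2} = \mathsf{A} w_{n+1} - w_n.$$
Furthermore, $s_n \geq 0$ and $s_n + s_{n+1}$ is bounded away from zero.

If $\rho > 2$, write $\rho = \lambda + \lambda^{-1}$ with $\lambda > 1$. Then $s_n = \alpha \lambda^n + \beta \lambda^{-n}$ with $\alpha > 0$, while $w_n = o(\lambda^n)$. If $\rho = 2$, then $s_n = \alpha + \beta n$ with $\beta \geq 0$, while $w_n$ is bounded. The statement follows.
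\end{proof}

We will use the following part of Kac's theorem \cite{Kac80, Kac82}: if $q$ is the Tits form of a quiver and $d$ is the dimension vector of an indecomposable representation, then $q(d) \leq 1$. Applying this inequality to a modified quiver is an idea which we take from \cite{Wiedemann08}.

\begin{proposition}\label{proposition:NullRoot}
Every trapped object can be transformed by flat mutations into an object $T = K \oplus T/K$, with $K \in \HH$, which has the following properties.
\begin{enumerate}
\item\label{item:Indefinite} The algebra $\End K$ is the path algebra of a connected quiver which is not Dynkin, and the Euler form of $\DD$ is not positive definite.
\item\label{item:NullRoot} If $T$ has a summand of positive degree, then there is a null root $\delta$ in the span of the summands of $K$ such that
\begin{align*}
\langle \delta, N \rangle &= 0 && \text{for every summand $N$ of $T/K$},\\
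\langle \delta, X \rangle &\neq 0 && \text{for every summand $X$ of $K$}.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{proposition:Layered}, we may assume that $T$ is layered. We take $K$, $H$, and $\Gamma$ as in Proposition \ref{proposition:Rotation}.

If $\Gamma$ were Dynkin, with Coxeter number $h$, then we would have $K_{2h} = \tau_K^{-h} K_0 \cong K_0[2]$. This is impossible, since $K_0$ and $K_{2h}$ both lie in $\HH$. The Euler form of $\DD$ restricts to that of $H$ on the span of the summands of $K$, so (\ref{item:Indefinite}) holds.

Assume now that $T$ has a summand of positive degree, so that $T/K \neq 0$. The complex $\RHom(K,T/K)$ is an $H$-module $R$. We have $R \neq 0$, because $\End T$ is connected and $\Hom(T/K,K) = 0$. Let $R'$ be an indecomposable summand of $R$, viewed as an object of $\thick K$. By adjunction and Proposition \ref{proposition:Rotation}(\ref{item:Rotation1}),
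$$\Hom(K_n,R'[i]) = 0 \qquad \text{for all } n \geq 0 \text{ and } i \neq 0.$$

Let $v_n$ be the vector with entries $\dim \Hom(X,R')$, where $X$ runs through the summands of $K_n$. The Auslander--Reiten triangles give $v_{n+2} = \mathsf{A} v_{n+1} - v_n$. Since $K_n \oplus K_{n+1}$ is a tilting object in $\thick K$, the module
$$R'_n = \Hom(K_n \oplus K_{n+1}, R')$$
is an indecomposable representation of a bipartite orientation of $\Gamma$. Its dimension vector is $d_n = v_n + v_{n+1}$. If $q$ is the Tits form of $\Gamma$, then $q(d_n) = \langle R',R' \rangle$ for all $n$.

By Proposition \ref{proposition:Rotation}(\ref{item:Rotation3}), there are vertices $a,b$ (depending on $n$) and a nonzero linear combination of the arrows between them which acts as zero on $R'_n$. After a linear change of these arrows, $R'_n$ is an indecomposable representation of the quiver with one arrow between $a$ and $b$ removed. Kac's inequality for this smaller quiver reads
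$$\langle R',R' \rangle + (d_n)_a (d_n)_b \leq 1.$$
Hence the coordinates of $d_n$ cannot all tend to infinity. By Lemma \ref{lemma:Growth}, the graph $\Gamma$ is Euclidean and the $d_n$ are bounded. Now $d_{2m}$ is the dimension vector of the module $\tau_K^m R'$ for every $m \geq 0$. So $R'$ is neither preprojective nor preinjective. We conclude that $R$ is regular.

Let $\delta$ be the class of a simple homogeneous regular $H$-module, viewed as an object of $\thick K$. The form $\langle \delta,- \rangle$ is a nonzero multiple of the defect of $H$. It is thus nonzero on the summands of $K$, which are the indecomposable projectives, and zero on regular modules. For a summand $N$ of $T/K$, adjunction gives
$$\langle \delta,N \rangle = \langle \delta, \RHom(K,N) \rangle = 0.$$
We also have $\langle N,\delta \rangle = 0$, since $\RHom(N,K) = 0$. Finally, $\langle \delta,X \rangle + \langle X,\delta \rangle = 0$ for each summand $X$ of $K$, because $\delta$ generates the radical of $q$. As the summands of $T$ span $K_0(\DD)$, the class $\delta$ is a null root.
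\end{proof}

\section{Reduction to a single degree}\label{section:SingleDegree}

We will now apply Proposition \ref{proposition:NullRoot} at both ends of a tilting object. Let $\ell$ be the highest degree of a summand of $T$. Consider the right mutations at summands of degree $\ell$ whose result is tilting. We call such a mutation \emph{flat} if the new summand has degree $\ell$, and \emph{lowering} if it has degree $\ell-1$. We say that $T$ is \emph{cotrapped} if no sequence of flat right mutations can be followed by a lowering one.

Up to a shift, this means that $T$ is trapped in the opposite category. Passing to that category transposes the Euler form, and for a null root $\delta$ we have $\langle -,\delta \rangle = -\langle \delta,- \rangle$.

\begin{proposition}\label{proposition:SingleDegree}
For every tilting object $T \in \DD$, there is a tilting object $T' \in \HH$ and an $i \in \bZ$ such that $T \sim T'[i]$.
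\end{proposition}

\begin{proof}
Assume that the summands of $T$ do not all have the same degree, and shift $T$ so that the lowest degree is $0$. If $T$ is not trapped, we apply flat mutations followed by a raising one. This leaves the highest degree unchanged, and it increases the sum of the degrees of the summands by one.

We repeat this step, shifting when necessary. After finitely many steps, either all summands have the same degree and we are done, or we arrive at a trapped object with a summand of positive degree.

In the latter case, Proposition \ref{proposition:NullRoot} shows that we may assume the following: the object $T$ has lowest degree $0$, and there is a null root $\delta$ such that
\begin{equation}\label{equation:Invariant}
\langle \delta, N \rangle = 0 \qquad \text{for every summand $N$ of $T$ of positive degree.}
\end{equation}

From here on, we only use right mutations at summands of highest degree $\ell > 0$. These preserve \eqref{equation:Invariant}. Indeed, let $N' \to M \to N \to N'[1]$ be the exchange triangle, and suppose that $N'$ has positive degree. By the dual of Lemma \ref{lemma:Degrees}, so do all summands of $M$. Therefore $\langle \delta,N' \rangle = \langle \delta,M \rangle - \langle \delta,N \rangle = 0$. These mutations also keep the summands of degree $0$, and they do not create summands of negative degree.

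We claim that an object satisfying \eqref{equation:Invariant}, with lowest degree $0$ and highest degree $\ell > 0$, is not cotrapped. Suppose that it is. By the dual of Proposition \ref{proposition:NullRoot}, after flat right mutations there is a null root $\delta'$ in the span of the summands of degree $\ell$, together with a summand $X$ of degree $\ell$ for which $\langle \delta',X \rangle \neq 0$. By \eqref{equation:Invariant}, we have $\langle \delta,\delta' \rangle = 0$ and $\langle \delta,X \rangle = 0$. This contradicts Lemma \ref{lemma:NullRoots}.

So as long as there is a summand of positive degree, we can decrease the sum of the degrees by one while preserving \eqref{equation:Invariant}. This process ends at a tilting object in $\HH$.
\end{proof}

\section{Proof of the main theorem}\label{section:Proof}

We now choose $\HH$ as in \S\ref{subsection:Types}. By Proposition \ref{proposition:SingleDegree} and Theorem \ref{theorem:FuGeng}, every tilting object is connected to a shift of any fixed tilting object in $\HH$. This is the first part of Theorem \ref{theorem:Main}. In particular, the shift acts transitively on the components of the tilting graph. The following two propositions determine the stabilizer.

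\begin{proposition}\label{proposition:Shift}
Assume that $\DD$ is the derived category of a Dynkin quiver, of a wild quiver with at least three vertices, or of a weighted projective line with at least two weights greater than one. Then $T \sim T[1]$ for a tilting object $T \in \HH$.
\end{proposition}

\begin{proof}
By Theorem \ref{theorem:FuGeng}, it suffices to connect some tilting object in $\HH$ to some tilting object in $\HH[1]$.

In case (D), the Euler form is positive definite, so no object is trapped by Proposition \ref{proposition:NullRoot}(\ref{item:Indefinite}). Starting from $kQ$, we can thus raise the summands one at a time until all of them have degree $1$.

In case (W), there is a regular tilting $kQ$-module $T_{\mathrm{reg}}$ by \cite{Ringel88}. The category $\HH$ contains $kQ$ and $T_{\mathrm{reg}}$, and the category $\HH'$ contains $T_{\mathrm{reg}}$ and $kQ[1]$. Applying Theorem \ref{theorem:FuGeng} to both categories gives $kQ \sim T_{\mathrm{reg}} \sim kQ[1]$.

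In case (C), let $p_1, \ldots, p_t \geq 2$ be the weights, where $t \geq 2$. With the usual notation $\vec{c} = p_i \vec{x}_i$ of \cite{GeigleLenzing87}, consider the squid tilting sheaf
$$T = \OO \oplus \OO(\vec{c}) \oplus \bigoplus_{i=1}^{t} \bigoplus_{j=1}^{p_i-1} \OO(\vec{c})/\OO(j\vec{x}_i).$$
It is obtained from the canonical tilting bundle by replacing each $\OO(j\vec{x}_i)$, for $0<j<p_i$, by its cokernel in $\OO(\vec{c})$.

The only other summand which maps to $\OO(\vec{c})$ is $\OO$. A map $\OO \to \OO(\vec{c})$ becomes zero in $\OO(\vec{c})/\OO(\vec{x}_i)$ only if it is a multiple of $x_i^{p_i}$. Since $x_1^{p_1}$ and $x_2^{p_2}$ are linearly independent, $\OO(\vec{c})$ is movable. It is also red, because it only maps to torsion summands. So the mutation at $\OO(\vec{c})$ is raising. In the resulting object, $\OO$ is a red source, and the mutation at $\OO$ is raising as well.

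We have reached a tilting object with summands in degrees $0$ and $1$, such that those of degree $0$ are torsion sheaves. Flat and raising mutations preserve the latter property. As long as it has a summand of degree $0$, such an object is not trapped. Otherwise, Proposition \ref{proposition:NullRoot}(\ref{item:NullRoot}) would give a null root $\delta$ of rank zero and a torsion sheaf $X$ with $\langle \delta,X \rangle \neq 0$, contradicting \eqref{equation:RiemannRoch}. Hence we can raise all remaining summands to degree $1$.
\end{proof}

\begin{proposition}\label{proposition:Exceptions}
Assume that $\DD$ is the derived category of $K_m$ with $m \geq 2$, or of $\widetilde{A}_{p,1}$ with $p \geq 2$. Then $T \not\sim T[i]$ for every tilting object $T$ and every $i \neq 0$.
\end{proposition}

\begin{proof}
We will first find a family $(L_a)_{a \in \bZ}$ of indecomposable objects in $\HH$ with two properties:
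\begin{enumerate}
\item $\Hom(L_a,L_b) \neq 0$ whenever $a \leq b$, and
\item every tilting object has at least two summands which are shifts of members of the family.
\end{enumerate}

For $K_m$ with $m \geq 3$, take the indecomposables in $\mathcal{I}[-1] \cup \mathcal{P}$, in their natural order. The first property is well known. The second holds because every nonzero regular $K_m$-module has self-extensions.

In the other cases, $\HH = \coh \bX$, where $\bX$ has at most one weight greater than one. The Picard group is then $\bZ$, and every indecomposable vector bundle is a line bundle \cite{GeigleLenzing87}. We take $L_a = \OO(a)$, which gives the first property.

Suppose that a tilting object has at most one summand of nonzero rank. Then its summands of rank zero form a basis of the kernel of $\rk \colon K_0(\DD) \to \bZ$. By Lemma \ref{lemma:HappelRingel}, the Euler form is unitriangular in this basis, and thus nondegenerate on this kernel. However, the class of the simple sheaf at an ordinary point has rank zero and is orthogonal to all classes of rank zero. This contradiction proves the second property.

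Now let $L_a[i]$ and $L_b[j]$ be summands of a tilting object $T$, with $a \leq b$. Then $\Hom(T,T[i-j]) \neq 0$, so $i=j$. Thus all summands of $T$ of this kind have the same degree $e(T)$. Two adjacent tilting objects differ in one summand only, so they share a summand of this kind. Hence $e$ is constant on each component of the tilting graph. Since $e(T[i]) = e(T)+i$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
The first part was shown at the start of this section. By \S\ref{subsection:Types}, the category $\DD$ is covered by exactly one of Propositions \ref{proposition:Shift} and \ref{proposition:Exceptions}. The shift acts transitively on the set of components. In the first case it fixes a component, so the graph is connected. In the second case the action is free.
\end{proof}

We give two consequences. The relation between mutation and Brenner--Butler tilting modules in the first one is discussed in detail in \cite{Ladkani10}.

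\begin{corollary}\label{corollary:BB}
Let $\Lambda$ and $\Lambda'$ be basic connected piecewise hereditary algebras. They are derived equivalent if and only if there is a sequence
$$\Lambda = \Lambda_0, \Lambda_1, \ldots, \Lambda_s \cong \Lambda'$$
with the following property: of any two consecutive algebras, one is the endomorphism algebra of a tilting module over the other which has projective dimension one and exactly one nonprojective indecomposable summand.
\end{corollary}

\begin{proof}
Such a sequence gives a derived equivalence. Conversely, by \cite{Rickard89} we may write $\Lambda' \cong \End T'$ for a tilting object $T'$. By Theorem \ref{theorem:Main}(1), the object $\Lambda$ is connected to a shift of $T'$. We may assume that $\Lambda \neq k$. It suffices to consider one edge, say between $T$ and $\mu_X T$.

In \eqref{equation:Exchange}, we have $f \neq 0$. Otherwise $X$, being movable, would be an isolated vertex of the quiver of $\End T$. Since $X$ is movable and $\End X = k$, the map $\Hom(T,f)$ is then injective. So $\RHom(T,-)$ takes $\mu_X T$ to the sum of the projective module $\Hom(T,T/X)$ and the cokernel of $\Hom(T,f)$. This is a tilting module of the required form.
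\end{proof}

\begin{corollary}\label{corollary:Hearts}
Consider the bounded $t$-structures on $\DD$ whose heart $\mathcal{A}$ is a length category and for which the realization functor $\Db \mathcal{A} \to \DD$ is an equivalence. Up to a shift, any two of them are related by a sequence of tilts at simple objects which stays within this class.
\end{corollary}

\begin{proof}
By \cite{KoenigYang14}, the bounded $t$-structures with length heart correspond to the basic silting objects, and tilts at simple objects correspond to irreducible mutations. By \cite[\S 5.1]{StanleyvanRoosmalen16}, the realization functor is an equivalence if and only if the aisle is closed under the Serre functor, if and only if the silting object is tilting. The statement thus follows from Theorem \ref{theorem:Main}(1).
\end{proof}

The last example shows that trapped objects with summands in several degrees exist, so that the proof of Proposition \ref{proposition:SingleDegree} has to work from both ends.

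\begin{example}\label{example:Trapped}
Let $\HH = \coh \bX$, where $\bX$ has a single weight $3$, and let $S$ be the simple sheaf at the weighted point with $\Hom(\OO,S) \neq 0$. For every $n \in \bZ$, the object
$$T_n = \OO(n\vec{c}) \oplus \OO((n+1)\vec{c}) \oplus S \oplus (\tau S)[1]$$
is tilting.

The summand $S$ is not movable, as the line bundles have no nonzero maps to $(\tau S)[1]$. The summand $\OO((n+1)\vec{c})$ is not movable either, as the map $x_1^3 \colon \OO(n\vec{c}) \to \OO((n+1)\vec{c})$ becomes zero in $S$. The remaining left mutation in degree $0$ is flat and gives $T_{n+1}$. Thus $T_n$ is trapped. Here $K$ is the Kronecker pair of line bundles, and $\delta$ is the class of an ordinary point.

On the other hand, the right mutation at $(\tau S)[1]$ is lowering. It replaces this summand by the nonsplit extension of $S$ by $\tau S$, and the result is a tilting sheaf.
\end{example}

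\end{document}
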